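\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\fM{\mathfrak{M}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ep{\epsilon}
\newcommand\ol{\overline}

\title[A short proof of the classification of $3^n$ subfactors]
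{A short proof of the classification of $3^n$ subfactors and generalized Haagerup categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Izumi showed that the C$^*$-generalized Haagerup categories, and the $3^n$ subfactors associated with them, are classified by the solutions of explicit polynomial equations modulo a finite symmetry group.
We give a short proof of this theorem for all finite abelian groups, of even or odd order.
The categories are built from finite dimensional spaces of words in the Cuntz algebra, and their classification uses no von Neumann algebras.
The cubic equation appears as a formula for the trace of a product of three matrices, and a single computation shows that the equations are necessary and sufficient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Since Jones' work on the index \cite{J83}, subfactors have supplied many of the most interesting fusion categories.
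A finite depth subfactor $N\subset M$ gives a C$^*$-fusion category of $M$--$M$ bimodules together with a $Q$-system in it \cite{L94}, and for the hyperfinite II$_1$ factor this pair determines the subfactor \cite{P90}.
The classification of the subfactors with a given principal graph thus becomes a problem about categories with given fusion rules.

One of the principal graphs of the Haagerup subfactor \cite{AH99} is a star with three legs of length 3.
A subfactor is called $3^n$ if its graph between the $M$--$M$ and $M$--$N$ bimodules is the star with $n$ legs of length 3, with the trivial bimodule at the end of a leg.
The $n$ end points form a group $G$, and one also speaks of a $3^G$ subfactor.
The $M$--$M$ bimodules obey
\begin{equation}\label{fusion}
[g][h]=[gh],\qquad [g][\rho]=[\rho][g^\tau],\qquad [\rho]^2=[\one]+\sum_{g\in G}[g][\rho],
\end{equation}
where $\tau\in\Aut(G)$ and $\tau^2=\id$.
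For odd abelian $G$, Izumi \cite{I01} found polynomial equations whose solutions produce such subfactors through endomorphisms of the Cuntz algebra $\cO_{n+1}$, and Evans--Gannon \cite{EG11} solved them for a number of small groups.

In \cite{I18}, Izumi extended the equations to all finite abelian groups and proved the following classification theorem.
The C$^*$-generalized Haagerup categories with $G$ correspond bijectively to the orbits of
$$\Gamma=(H^2(G,\T)\times G/2G)\rtimes \Aut(G)$$
on the gauge equivalence classes of solutions.
The $3^G$ subfactors with $\tau=-1$ correspond to the orbits of $H^2(G,\T)\rtimes\Aut(G)$ on the classes satisfying one more linear condition.
For odd $n$, the group $G$ is always abelian and $\tau=-1$, so that all $3^n$ subfactors are covered.
The purpose of this paper is to give a simpler proof of these statements (Theorems \ref{categories}, \ref{subfactors} and \ref{oddsubfactors}), with the same equations and the same action of $\Gamma$.

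The original proof embeds a category into the endomorphisms of the hyperfinite type III$_1$ factor.
It relies on the uniqueness of this embedding, which comes from Popa's classification theorem, and on cohomology vanishing for outer actions of finite groups.
The way back from a solution goes through a KMS state on $\cO_{n+1}$, and through a free product of von Neumann algebras if $G$ does not act faithfully on $\cO_{n+1}$.
Our classification of the categories needs none of these tools.
It rests on three observations.

First, the morphism spaces can be prescribed in advance.
We take for objects the formal words $\alpha_g\rho^k$, which form a monoid $P$, and for morphisms finite dimensional subspaces of $\cO_{n+1}$ that depend only on the fusion rules.
A tensor product on this fixed category is the same thing as a suitable action of $P$ on $\cO_{n+1}$.
There is no irreducibility to prove, and it does not matter whether the action is faithful.

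Second, the main computation becomes short when the relation for $\rho^2$ is tested against the right vectors.
In \cite{I18} it is multiplied by $\rho(T_b)^*$ from the left and by $T_c$ from the right, and the resulting cubic identity takes several pages to rearrange.
We multiply it by $T_b^*$ from the left and by $\rho(T_c)$ from the right.
It then gives the multiplication table of an orthogonal basis of $\C\oplus M_n(\C)$, and the cubic sum appears in its final form as a trace.
Every step is an equivalence, so no separate verification is needed for the reconstruction.

Third, all the choices involved differ by 2-cocycles and automorphisms of $P$.
This explains the group $\Gamma$ and gives its action by direct substitution.

The form of the endomorphism is Izumi's, and we keep several of his short arguments.
Lemmas \ref{action}--\ref{rotation} are the computations of \cite[Lemmas 3.10--3.12]{I18} read as equivalences, and the use of isometries in Lemma \ref{cubic} goes back to \cite{I93}.
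Theorem \ref{odd} and Lemma \ref{vanishing} follow \cite{I18}, the former with its group theory replaced by Brauer's permutation lemma, and the criterion in Lemma \ref{Qsystem} is from \cite{I01}.
We prove all of these here.
Our spaces of words are a version of Ocneanu's string algebras (see \cite{EK98}), and turning left tensoring into an endomorphism is an idea of Doplicher--Roberts \cite{DR89}.

For odd groups, Evans--Gannon \cite{EG17} have already given a reconstruction without von Neumann algebras, by determining the full intertwiner spaces in the Leavitt algebra.
Gannon--Schopieray--Yadav \cite{GSY26} extended it to arbitrary characteristic, and they and Huang \cite{H26} found solutions, without the unitarity condition, for every odd cyclic group.
For the even case, and for the equivalence problem when $G$ is not cyclic, \cite{GSY26} refers to \cite{I18}.
Huang--Lin \cite{HL20} studied the odd cyclic case directly with $F$-symbols.
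Our trace formula is an instance of the triangular prism equation of Liu--Palcoux--Ren--Vercleyen \cite{LPRV22}, which is applied to near-group categories in \cite{HLLPR26}.

The paper is arranged as follows.
Section \ref{prelim} contains the definitions and the passage between categories and actions on the Cuntz algebra.
In Section \ref{equations}, we show that these actions are described exactly by the polynomial equations.
In Section \ref{classification}, we classify the categories and compute their outer automorphism groups.
Section \ref{Qsystems} treats the $Q$-systems, and Section \ref{final} the subfactors.

\section{Preliminaries}\label{prelim}
We refer to \cite{EGNO15} and \cite{BKLR15} for the basic notions of fusion categories and C$^*$-tensor categories.
All tensor categories are strict C$^*$-categories, and $1_X$ is the identity morphism of $X$.
A monoidal functor $(\Phi,L)$ consists of a $*$-functor with $\Phi(\one)=\one$ and natural unitaries $L_{X,Y}:\Phi(X)\otimes\Phi(Y)\to\Phi(X\otimes Y)$ with $L_{\one,X}=L_{X,\one}=1$ and
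\begin{equation}\label{functor}
L_{X\otimes Y,Z}(L_{X,Y}\otimes 1)=L_{X,Y\otimes Z}(1\otimes L_{Y,Z}).
\end{equation}
We write $\T$ for the unit circle.
Throughout, $G$ is a group of order $n$ and $d=(n+\sqrt{n^2+4})/2$, so that $d=n+1/d$.

\subsection{Generalized Haagerup categories}
A fusion category is \emph{quadratic with $(G,\tau,1)$} if its simple objects are, without repetition, $g$ and $g\otimes\rho$ for $g\in G$, where $\rho$ is self-conjugate and Eq.(\ref{fusion}) holds.
Then $\rho$ has dimension $d$.

The next theorem is needed only for Theorem \ref{oddsubfactors}.
It uses the following result of Ostrik \cite[Theorem 2.13]{O15}.
Let $\pi$ be an irreducible representation of the Grothendieck ring of a spherical fusion category $\cC$.
Let $f_\pi$ be the scalar $\sum_X\Tr(\pi(X))\pi(\ol X)$, where $X$ runs over the simple objects.
Then $\dim\cC/f_\pi$ is the dimension of an object of the Drinfeld center, and hence an algebraic integer.

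\begin{theorem}\label{odd}
If $\cC$ is quadratic with $(G,\tau,1)$ and $n$ is odd, then $G$ is abelian and $g^\tau=g^{-1}$.
\end{theorem}

\begin{proof}
Suppose that $\tau$ fixes a non-trivial element.
Computing the trace of $\tau$ on the class functions in two bases, we see that it fixes as many irreducible characters as conjugacy classes (Brauer's lemma).
So it fixes the class of a non-trivial irreducible representation $\pi$, which therefore extends to $\tilde G=G\rtimes_\tau\{1,t\}$.
As $\sum_{g\in G}\pi(g)=0$, we get a representation of the Grothendieck ring by sending $[g]$ to $\pi(g)$ and $[\rho]$ to $\pi(t)$.
Taking the trace of $f_\pi$ gives $f_\pi\dim\pi=\sum_{x\in\tilde G}|\Tr\pi(x)|^2=2n$, and so
$$\frac{\dim\cC}{f_\pi}=\frac{(1+d^2)\dim\pi}{2}=\dim\pi+\frac{n\dim\pi}{2}\,d.$$
This is not an algebraic integer, because $d$ is an algebraic unit and $n\dim\pi$ is odd.
Hence $\tau$ has no non-trivial fixed point.
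The map $g\mapsto g^{-1}g^\tau$ is then bijective, and $\tau$ inverts every element of its image.
\end{proof}

From here until Section \ref{final}, the group $G$ is abelian and written additively, and $G_2=\{z\in G;\;2z=0\}$.

\begin{definition}
A \emph{generalized Haagerup category} with $G$ is a quadratic category with $(G,-1,1)$ having isomorphisms $v_{g,h}:g+h\to g\otimes h$ and $w_g:g\otimes\rho\to\rho\otimes(-g)$ such that
\begin{gather}
(1_g\otimes v_{h,k})v_{g,h+k}=(v_{g,h}\otimes 1_k)v_{g+h,k},\label{V}\\
(w_g\otimes 1_{-h})(1_g\otimes w_h)(v_{g,h}\otimes 1_\rho)=(1_\rho\otimes v_{-g,-h})w_{g+h}.\label{W}
\end{gather}
\end{definition}

In \cite{I18} this condition is stated as the vanishing of the obstructions $\mathfrak c^{0,3}$ and $\mathfrak c^{1,2}$ to solving the two equations.
After dividing by their norms, we may assume that $v_{g,h}$ and $w_g$ are unitary.
After dividing $v$ by the scalar $v_{0,0}$, the equations give $v_{g,0}=v_{0,g}=1$ and $w_0=1$.

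\subsection{Strict forms}
Let $P$ be the monoid of the formal expressions $\alpha_g\rho^k$, for $g\in G$ and $k\geq0$, with the relations $\alpha_g\alpha_h=\alpha_{g+h}$ and $\alpha_g\rho=\rho\alpha_{-g}$.
We call $k$ the length and put $\one=\alpha_0$ and $\rho_g=\alpha_g\rho$.
Note that $\rho^2$ is central, $\rho_g\alpha_h=\rho_{g-h}$, and $\rho_g\rho_h=\rho^2\alpha_{g-h}$.

\begin{definition}
A \emph{strict form} is a tensor category $\cM$ with monoid of objects $P$ such that the objects of length at most 1 are simple and mutually inequivalent, and there are isometries $S:\one\to\rho^2$ and $T_g:\rho_g\to\rho^2$ with $SS^*+\sum_gT_gT_g^*=1$.
An \emph{isomorphism} of strict forms is an equivalence that is the identity on objects and has $L=1$.
We write $\cM^\oplus$ for the completion of $\cM$ under finite direct sums.
\end{definition}

\begin{lemma}\label{strict}
Every generalized Haagerup category is equivalent to $\cM^\oplus$ for a strict form $\cM$, with $g$ and $\rho$ corresponding to $\alpha_g$ and $\rho$.
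\end{lemma}

\begin{proof}
Put $\Phi(\alpha_g\rho^k)=g\otimes\rho^{\otimes k}$.
For $X=\alpha_g\rho^k$ and $Y=\alpha_h\rho^l$, define a unitary $L_{X,Y}:\Phi(X)\otimes\Phi(Y)\to\Phi(XY)$ by moving $h$ to the left across the $k$ copies of $\rho$ with $w^{-1}$, and then merging it with $g$ by $v^{-1}$.
Merging commutes with moving by Eq.(\ref{W}) and is associative by Eq.(\ref{V}), so Eq.(\ref{functor}) holds.
Let $\Hom_\cM(X,Y)=\Hom(\Phi(X),\Phi(Y))$, and let the tensor product of $f:X\to Y$ and $f':X'\to Y'$ be $L_{Y,Y'}(f\otimes f')L_{X,X'}^*$.
Then $(\Phi,L)$ gives the equivalence.
\end{proof}

\subsection{Words in the Cuntz algebra}
The Cuntz algebra $\cO_{n+1}$ is the universal C$^*$-algebra generated by isometries $S$ and $T_g$, $g\in G$, with $SS^*+\sum_gT_gT_g^*=1$.

We define \emph{paths} to $X\in P$, and their \emph{sources}, by induction on the length.
If $X$ has length at most 1, the only path is $1$, with source $X$.
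Otherwise $X=\rho^2Z$ for a unique $Z$.
The paths to $X$ are then the words $SV$ with $V$ a path to $Z$, and $T_gV$ with $V$ a path to $\rho_gZ$, and their source is that of $V$.
By induction, the paths to $X$ are isometries whose range projections add up to 1.
Let $(X,Y)\subset\cO_{n+1}$ be the span of the linearly independent elements $VW^*$, where $V$ and $W$ are paths to $Y$ and $X$ with the same source.
These spaces form a C$^*$-category $\cW$ with objects $P$.

For example, the paths to $\rho^2\rho_g$ are $S$, $T_bS$ and $T_bT_c$, with sources $\rho_g$, $\alpha_{b-g}$ and $\rho_{g-b+c}$.
Hence
\begin{equation}\label{bases}
\begin{split}
(\rho,\rho^3)&=\operatorname{span}\{S,\ T_gT_g\}_{g\in G},\\
(\rho^2,\rho^2\rho_g)&=\operatorname{span}\{T_gSS^*,\ ST_g^*,\ T_{g+h}T_{g+h+k}T_{g+k}^*\}_{h,k\in G}.
\end{split}
\end{equation}
If $V$ is a path to $Y$ with source $\sigma$ and $U$ is a path to $\sigma Z$, then $VU$ is a path to $YZ$ with the same source as $U$, again by induction.
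Thus the identity
\begin{equation}\label{extend}
VW^*=\sum_U(VU)(WU)^*
\end{equation}
shows that $(X,Y)\subset(XZ,YZ)$.

Consider an action of $P$ on $\cO_{n+1}$ by unital $*$-endomorphisms, not necessarily faithful, and put
$$\Theta(x)=SxS^*+\sum_{g\in G}T_g\rho_g(x)T_g^*.$$
We call the action \emph{admissible} if $\rho^2(x)=\Theta(x)$ for all $x$ and
\begin{equation}\label{admissible}
\alpha_h(S)\in\C S,\quad \alpha_h(T_g)\in\C T_{g+2h},\quad \rho(S)\in(\rho,\rho^3),\quad \rho_g(T_g)\in(\rho^2,\rho^2\rho_g).
\end{equation}

\begin{prop}\label{dictionary}
An admissible action makes $\cW$ a strict form, with $f\otimes f'=fX(f')$ for $f\in(X,Y)$.
Every strict form with a choice of $S$ and $T_g$ is isomorphic, preserving these isometries, to the one given by a unique admissible action.
\end{prop}

\begin{proof}
Take an admissible action.
From $\rho^2=\Theta$ we get $X(x)V=V\sigma(x)$ for every path $V$ to $X$ with source $\sigma$.
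Hence $Y(x)f=fX(x)$ for $f\in(X,Y)$, which gives the interchange law and $(f\otimes f')^*=f^*\otimes f'^*$.
Associativity is clear.
It remains to see that $Z$ maps $(X,Y)$ into $(ZX,ZY)$.
Since paths are products of letters and $(X,Y)\subset(XZ',YZ')$, it is enough to check this on $S\in(\one,\rho^2)$ and $T_g\in(\rho_g,\rho^2)$.
For $Z=\alpha_h$ it follows from Eq.(\ref{admissible}) and $\alpha_h\rho_g=\rho_{g+2h}\alpha_h$.
For $Z=\rho$ it then follows from Eq.(\ref{admissible}) and $\rho=\alpha_{-g}\rho_g$.

Conversely, let $\cM$ be a strict form.
Read each letter of a path as a morphism $S\otimes1_Z$ or $T_g\otimes1_Z$.
The paths to $X$ then decompose $X$ into simple objects, so the $VW^*$ are matrix units spanning the morphism spaces.
This identifies $\cM$ with $\cW$ as a C$^*$-category.
The right-hand side of Eq.(\ref{extend}), read in $\cM$, is $VW^*\otimes1_Z$, so $f\otimes1_Z$ and $f$ are the same element of $\cO_{n+1}$.
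The elements $1_Z\otimes S$ and $1_Z\otimes T_g$ satisfy the Cuntz relations and define an endomorphism $Z$ of $\cO_{n+1}$.
The equality $1_Z\otimes f=Z(f)$ holds for letters, and hence for all morphisms.
Thus we have an action of $P$ satisfying Eq.(\ref{admissible}), and it is the only one giving the tensor product of $\cM$.
The interchange law gives $\rho^2(x)S=Sx$ and $\rho^2(x)T_g=T_g\rho_g(x)$ for the generators $x$, so $\rho^2=\Theta$.
\end{proof}

\section{Polynomial equations and reconstruction}\label{equations}
Izumi's equations \cite[Section 4]{I18} for $\ep_h(g)\in\{1,-1\}$, $\eta_g\in\T$ and $A_g(h,k)\in\C$ are as follows:
\begin{gather}
\ep_{h+k}(g)=\ep_h(g)\ep_k(g+2h),\label{cocycle}\\
\eta_{g+2h}=\eta_g,\qquad\eta_g^3=1,\label{eta}\\
\sum_{h\in G}A_g(h,0)=-\frac{\ol{\eta_g}}{d},\label{O1}\\
\sum_{h\in G}A_g(h-g,k)\ol{A_{g'}(h-g',k)}=\delta_{g,g'}-\frac{\ol{\eta_g}\eta_{g'}}{d}\delta_{k,0},\label{O2}\\
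A_{g+2h}(p,q)=\ep_h(g)\ep_h(g+p)\ep_h(g+q)\ep_h(g+p+q)A_g(p,q),\label{shift2}\\
A_g(k,h)=\ol{A_g(h,k)},\label{herm}
\end{gather}
\begin{align}
A_g(h,k)&=A_g(-k,h-k)\eta_g\ep_{-k}(g+h)\ep_{-k}(g+k)\ep_{-k}(g+h+k)\label{rot}\\
&=A_g(k-h,-h)\ol{\eta_g}\ep_{-h}(g+h)\ep_{-h}(g+k)\ep_{-h}(g+h+k),\nonumber\\
A_g(h,k)&=A_{g+h}(h,k)\eta_g\eta_{g+k}\ol{\eta_{g+h}\eta_{g+h+k}}\ep_h(g)\ep_h(g+k)\label{shift}\\
&=A_{g+k}(h,k)\ol{\eta_g\eta_{g+h}}\eta_{g+k}\eta_{g+h+k}\ep_k(g)\ep_k(g+h),\nonumber
\end{align}
\begin{align}
&\sum_{l\in G}A_g(x+y,l)A_{g-p+x}(-x,l+p)A_{g-q+x+y}(-y,l+q)\label{AAA}\\
&\qquad\qquad+\frac{\delta_{x,0}\delta_{y,0}}{d}\eta_g\eta_{g+p}\eta_{g+q}\nonumber\\
&=A_g(p+x,q+x+y)A_{g-p}(q+y,p+x+y)\nonumber\\
&\quad\times\eta_g\eta_{g+q+x}\eta_{g+p+q+y}\ol{\eta_{g+p}\eta_{g+x+y}\eta_{g+q+x+y}}\nonumber\\
&\quad\times\ep_p(g-p+x)\ep_{p+x}(g-p+q+y)\ep_q(g-q+x+y)\ep_{q+y}(g-q+x).\nonumber
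\end{align}
We call a triplet $(\ep,\eta,A)$ satisfying Eq.(\ref{cocycle})--(\ref{AAA}) a \emph{weak solution}.
It is a \emph{solution} if moreover $\ep_h(0)=1$ for all $h$.
The \emph{gauge transformation} by signs $\delta_g\in\{1,-1\}$ multiplies $\ep_h(g)$ by $\delta_g\delta_{g+2h}$, fixes $\eta_g$, and multiplies $A_g(h,k)$ by $\delta_g\delta_{g+h}\delta_{g+k}\delta_{g+h+k}$.
We use the consequence $\ep_{-h}(g+2h)=\ep_h(g)$ of Eq.(\ref{cocycle}) without comment.

Our goal in this section is to show that the weak solutions describe exactly the admissible actions of the form
\begin{gather}
\alpha_h(S)=S,\qquad\alpha_h(T_g)=\ep_h(g)T_{g+2h},\qquad
\rho(S)=\frac1dS+\frac1{\sqrt d}\sum_{g\in G}T_gT_g,\label{form1}\\
\rho_g(T_g)=R_g:=\eta_gT_gSS^*+\frac{\ol{\eta_g}}{\sqrt d}ST_g^*+\sum_{h,k\in G}A_g(h,k)T_{g+h}T_{g+h+k}T_{g+k}^*.\label{form2}
\end{gather}

\begin{lemma}\label{normal}
In any strict form, $S$ and $T_g$ can be chosen so that Eq.(\ref{form1}) and (\ref{form2}) hold with $\eta_g\in\T$ and with signs $\ep_h(g)$ satisfying Eq.(\ref{cocycle}).
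The other such choices are $c^2S$ and $c\delta_gT_g$ with $c\in\T$ and $\delta_g=\pm1$, and they change $(\ep,\eta,A)$ by the gauge transformation $\delta$.
\end{lemma}

\begin{proof}
By Proposition \ref{dictionary} and Eq.(\ref{bases}), we can write $\alpha_g(S)=\lambda_gS$ and $\rho(S)=tS+\sum_gt_gT_gT_g$.
Then $\rho_g(S)=\lambda_{-g}\rho(S)$, and
$$t1=\rho(S^*\rho(S))=\rho(S)^*\Theta(S)=\ol tSS^*+\sum_g\lambda_{-g}|t_g|^2T_gT_g^*.$$
As $\lambda_0=|\lambda_g|=1$, we get $|t_g|^2=t\geq0$.
Since $\rho(S)$ is an isometry, $t^2+nt=1$.
So $t=1/d$ and $\lambda_g=1$.
We adjust the phase of $T_g$ to make $t_g=1/\sqrt d$, which leaves exactly the stated freedom.
Writing $\alpha_h(T_g)=\ep_h(g)T_{g+2h}$, we get Eq.(\ref{cocycle}), and $\alpha_h(\rho(S))=\rho(S)$ gives $\ep_h(g)^2=1$.

By Eq.(\ref{bases}), $\rho_g(T_g)$ has the form (\ref{form2}) with some coefficient $\eta_g'$ of $ST_g^*$.
As $\rho_g(T_g)S=\eta_gT_gS$ is an isometry, $\eta_g\in\T$.
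Applying $\rho_g$ to this equality, we get
\begin{equation}\label{TS}
\rho^2(T_g)\rho(S)=\eta_g\rho_g(T_g)\rho(S).
\end{equation}
Multiplication by $S^*$ from the left gives $T_g/d=\eta_g\eta_g'T_g/\sqrt d$, so $\eta_g'=\ol{\eta_g}/\sqrt d$.
The last assertion follows by substitution.
\end{proof}

Now let $(\ep,\eta,A)$ be any triplet satisfying Eq.(\ref{cocycle}).
We have $R_gS=\eta_gT_gS$ and
\begin{equation}\label{RT}
R_gT_{g+k}=\delta_{k,0}\frac{\ol{\eta_g}}{\sqrt d}S+\sum_{h\in G}A_g(h,k)T_{g+h}T_{g+h+k}.
\end{equation}

\begin{lemma}\label{action}
Eq.(\ref{form1}) and (\ref{form2}) define an action of $P$ if and only if $\eta_{g+2h}=\eta_g$ and Eq.(\ref{O1})--(\ref{shift2}) hold.
\end{lemma}

\begin{proof}
The formulas define an action $\alpha$ of $G$, which fixes the element $\rho(S)$, and they force $\rho(T_g)=\alpha_{-g}(R_g)$.
The relation $\alpha_h\rho=\rho\alpha_{-h}$ on the generators amounts to $\alpha_h(R_g)=\ep_h(g)R_{g+2h}$, that is, to $\eta_{g+2h}=\eta_g$ and Eq.(\ref{shift2}).
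In that case $\rho(T_g)=\pm R_{-g}$, and we need the Cuntz relations for $\rho(S)$ and the $R_g$.
Equivalently, we need them for the $1+n+n^2$ elements $\rho(S)$, $R_gS$ and $R_gT_{g+k}$.
These lie in the span of $S$, $T_bS$ and $T_bT_c$, which is a Hilbert space of dimension $1+n+n^2$ with inner product $y^*x$.
So the condition is that they be orthonormal.
By Eq.(\ref{RT}), the only inner products that are not automatically right are $\rho(S)^*R_gT_g$ and $(R_{g'}T_{g'+k})^*R_gT_{g+k}$, and they give Eq.(\ref{O1}) and (\ref{O2}).
\end{proof}

We assume these conditions from now on.
Then Eq.(\ref{TS}) holds, and we have
\begin{equation}\label{reflect}
\rho_s(S)=\rho(S),\qquad T_g^*\rho(S)=\frac1{\sqrt d}T_g,\qquad\rho_s(T_{s+t})=\alpha_{-t}(R_{s+t})=\ep_t(s-t)R_{s-t}.
\end{equation}
Put $D=\rho^2-\Theta$.
Since $\rho^2$ and $\Theta$ are $*$-endomorphisms, the action is admissible exactly when $D(S)=0$ and $D(T_g)=0$ for all $g$.

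\begin{lemma}\label{hermitian}
$D(S)=0$ if and only if Eq.(\ref{herm}) holds.
\end{lemma}

\begin{proof}
Both $\rho(S)^*\rho^2(S)$ and $\rho(S)^*\Theta(S)$ equal $1/d$, so $D(S)=0$ if and only if $R_g^*D(S)=0$ for all $g$.
We have $\sqrt dR_g^*\rho^2(S)=\sqrt d\rho_g(T_g^*\rho(S))=R_g$, while
$$\sqrt dR_g^*\Theta(S)=\eta_gT_gSS^*+\frac{\ol{\eta_g}}{\sqrt d}ST_g^*+\sum_{h,k}\ol{A_g(h,k)}T_{g+k}T_{g+h+k}T_{g+h}^*.$$
Comparing coefficients gives the statement.
\end{proof}

\begin{lemma}\label{rotation}
$D(T_g)\rho(S)=0$ for all $g$ if and only if $\eta_g^3=1$ and Eq.(\ref{rot}) hold.
\end{lemma}

\begin{proof}
By Eq.(\ref{TS}),
$$\rho^2(T_g)\rho(S)=\frac1dST_g+\frac{\eta_g^2}{d}T_gS+\frac{\eta_g}{\sqrt d}\sum_{h,k}A_g(h,k)T_{g+h}T_{g+h+k}T_{g+k}.$$
By $\rho_{g+h}(T_g)T_{g+h}=\ep_{-h}(g+h)\alpha_h(R_gT_{g-h})$ and Eq.(\ref{RT}),
\begin{align*}
\Theta(T_g)\rho(S)&=\frac1dST_g+\frac{\ol{\eta_g}}{d}T_gS+\frac1{\sqrt d}\sum_{h,k}A_g(k-h,-h)\\
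&\qquad\times\ep_{-h}(g+h)\ep_{-h}(g+h+k)\ep_{-h}(g+k)T_{g+h}T_{g+h+k}T_{g+k}.
\end{align*}
The two agree if and only if $\eta_g^3=1$ and the second formula for $A_g(h,k)$ in Eq.(\ref{rot}) holds.
Replacing $(h,k)$ by $(-k,h-k)$ turns the second formula into the first.
\end{proof}

We now assume the conditions of the last two lemmas as well.
Let $\cB\cong\C\oplus M_n(\C)$ be the span of $SS^*$ and the $T_aT_b^*$.
We give it the trace with $\tr(SS^*)=1/d$ and $\tr(T_aT_b^*)=\delta_{a,b}$, so that $\tr(1)=d$.
Put
\begin{align*}
E(b,a)&=T_b^*\rho_a(T_a)=\delta_{a,b}\eta_aSS^*+\sum_{k\in G}A_a(b-a,k)T_{b+k}T_{a+k}^*,\\
F(b,a)&=T_b^*\rho_b(T_a).
\end{align*}
Both belong to $\cB$, since Eq.(\ref{reflect}) gives
\begin{equation}\label{FE}
F(s,s+t)=\ep_t(s-t)E(s,s-t).
\end{equation}

\begin{lemma}\label{basis}
We have $F(b,a)=\ol{\eta_a}E(b,a)^*$.
The $E(b,a)$ together with $1/\sqrt d$ form an orthonormal basis of $\cB$ with respect to $\tr$.
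\end{lemma}

\begin{proof}
By Eq.(\ref{TS}), $D(T_a)\rho(S)=0$ and $D(S)=0$,
\begin{align*}
\eta_aE(b,a)\rho(S)&=T_b^*\Theta(T_a)\rho(S)=\frac1{\sqrt d}\rho_b(T_a)T_b=\rho_b(T_a^*\rho(S))T_b\\
&=\rho_b(T_a)^*\Theta(S)T_b=F(b,a)^*\rho(S).
\end{align*}
The map $x\mapsto x\rho(S)$ is injective on $\cB$, which proves the first claim.
In view of Eq.(\ref{herm}), Eq.(\ref{O1}) says $\tr E(a,a)=0$, and Eq.(\ref{O2}) says $\tr(E(a+k,a)^*E(a'+k,a'))=\delta_{a,a'}$.
To see that the remaining inner products vanish, grade $\cB$ by $G$ with $\deg SS^*=0$ and $\deg T_aT_b^*=a-b$.
Then $\deg E(b,a)=b-a$, and $\tr$ vanishes outside degree 0.
Finally, $\dim\cB=n^2+1$.
\end{proof}

\begin{lemma}\label{cubic}
$D(T_g)=0$ for all $g$ if and only if Eq.(\ref{shift}) and (\ref{AAA}) hold.
\end{lemma}

\begin{proof}
Suppose that $T_s^*D(T_g)=0$ for all $s$.
Then the isometries $V=\rho^2(T_g)T_s$ and $W=T_s\rho_s(T_g)$ satisfy $W^*V=1$, and so they are equal.
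Thus $D(T_g)T_s=0$ for all $s$, and $D(T_g)\rho(S)=0$ gives $D(T_g)S=0$ too.
Hence it is enough to test $D(T_g)$ against $T_s^*$ on the left.
On the right, $D(T_g)\rho(S)=0$ leaves only the $\rho(T_c)$ to be tested.

For fixed $s$, the elements $\alpha_{s-g}(T_g)$ run over all $T_c$ up to sign, and the $\rho_s(T_{g+k})$ run over all $\rho(T_c)$ up to sign.
So the condition is $T_s^*D(\alpha_{s-g}(T_g))\rho_s(T_{g+k})=0$ for all $s,g,k$.
As $\rho^2\alpha_{s-g}=\rho_s\rho_g$ and $\rho_s\alpha_{s-g}=\rho_g$, this reads $R_gT_s^*\rho_s(T_{g+k})=T_s^*\rho_s(R_gT_{g+k})$, or by Eq.(\ref{RT}),
\begin{equation}\label{key}
R_gF(s,g+k)=\delta_{k,0}\frac{\ol{\eta_g}}{d}T_s+\sum_hA_g(h,k)F(s,g+h)\rho_s(T_{g+h+k}).
\end{equation}
We multiply it from the left by $S^*$ and by the $T_b^*$ in turn.

\emph{The $S^*$ component.}
Only the term with $g+h=s$ survives on the right.
By Lemma \ref{basis} and Eq.(\ref{herm}) on the left, and Eq.(\ref{reflect}) on the right, both sides are multiples of $T_{g+h-k}^*/\sqrt d$, and the equation is
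$$\ol{\eta_g\eta_{g+k}}A_{g+k}(-k,h-k)=\eta_{g+h}\ol{\eta_{g+h+k}}\ep_k(g+h-k)A_g(h,k).$$
By Eq.(\ref{rot}),
$$A_{g+k}(-k,h-k)=\ol{\eta_{g+k}}\ep_k(g+h-k)\ep_k(g)\ep_k(g+h)A_{g+k}(h,k).$$
So this component is exactly the second formula in Eq.(\ref{shift}), which is equivalent to the first by Eq.(\ref{herm}).
We assume Eq.(\ref{shift}) in the rest of the proof.

\emph{The $T_b^*$ component.}
Write $b=s+u$ and $g+h=s+t$, and put $m=s+t+k$ and $a=m+2(u-t)$, both of which depend on $t$.
Eq.(\ref{FE}) and $\rho_s=\rho_{b-t}\alpha_{u-t}$ give
$$T_b^*F(s,s+t)=\ep_t(s-t)A_{s-t}(t,u)T_{b-t}^*,\qquad T_{b-t}^*\rho_s(T_m)=\ep_{u-t}(m)F(b-t,a).$$
So this component is the following identity in $\cB$:
\begin{gather*}
E(b,g)F(s,g+k)=\delta_{k,0}\delta_{u,0}\frac{\ol{\eta_g}}{d}+\sum_tC_tF(b-t,a),\\
C_t=A_g(s+t-g,k)\,\ep_t(s-t)A_{s-t}(t,u)\,\ep_{u-t}(m).
\end{gather*}
We pair it with the basis of Lemma \ref{basis}.
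The two sides have the same trace $\delta_{k,0}\delta_{u,0}\ol{\eta_g}$.
Both have degree $u+k$, and the $E$'s of the opposite degree are the $E(b-t,a)$ for $t\in G$.
Hence the identity is equivalent to
\begin{equation}\label{prism}
\tr\big(E(b,g)F(s,g+k)E(b-t,a)\big)=\ol{\eta_a}C_t,\qquad t\in G.
\end{equation}

It remains to recognize Eq.(\ref{prism}) as Eq.(\ref{AAA}).
Make the invertible substitution
$$s=g-p,\qquad k=-p-x,\qquad u=p+x+y,\qquad t=q+y,$$
under which $a=g-q+x+y$.
By Eq.(\ref{FE}), the left-hand side of Eq.(\ref{prism}) is $\ep_{-x}(g-p+x)$ times
$$\tr\big(E(g+x+y,g)\,E(g-p,g-p+x)\,E(g-q+x,g-q+x+y)\big),$$
and this trace is, term by term, the left-hand side of Eq.(\ref{AAA}).
For the factors of $C_t$, the first formulas in Eq.(\ref{rot}) and (\ref{shift}) give
\begin{align*}
A_g(s+t-g,k)&=A_g(p+x,q+x+y)\,\eta_g\\
&\quad\times\ep_{p+x}(g-p+q+y)\ep_{p+x}(g-p-x)\ep_{p+x}(m),\\
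\ep_t(s-t)A_{s-t}(t,u)&=A_{g-p}(q+y,p+x+y)\\
&\quad\times\eta_{g+p+q+y}\eta_{g+q+x}\ol{\eta_{g+p}\eta_{g+x+y}}\,\ep_{q+y}(g-q+x).
\end{align*}
Finally, $\eta_a=\eta_{g+q+x+y}$, and Eq.(\ref{cocycle}) gives
$$\ep_{-x}(g-p+x)\ep_{p+x}(g-p-x)=\ep_p(g-p+x),\qquad\ep_{u-t}(m)\ep_{p+x}(m)=\ep_q(a).$$
Thus $\ep_{-x}(g-p+x)\ol{\eta_a}C_t$ is the right-hand side of Eq.(\ref{AAA}).
\end{proof}

Putting the lemmas together, we obtain both directions at once.

\begin{theorem}\label{forms}
The isomorphism classes of strict forms correspond bijectively to the gauge equivalence classes of weak solutions.
For every strict form $\cM$, the category $\cM^\oplus$ is a generalized Haagerup category.
\end{theorem}

\begin{proof}
By Lemmas \ref{action}--\ref{cubic}, Eq.(\ref{form1}) and (\ref{form2}) define an admissible action exactly when $(\ep,\eta,A)$ is a weak solution.
The bijection follows from Proposition \ref{dictionary} and Lemma \ref{normal}.
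The category $\cM^\oplus$ is semisimple with the required fusion rules.
It is rigid, because $\alpha_g$ is invertible and $S^*\rho(S)=1/d$ shows that $\sqrt dS$ solves the conjugate equations for $\ol\rho=\rho$.
Eq.(\ref{V}) and (\ref{W}) hold with identity morphisms.
\end{proof}

\section{The classification of generalized Haagerup categories}\label{classification}
Let $\fM$ be the set of isomorphism classes of strict forms.
There are two ways to modify a strict form without changing the equivalence class of $\cM^\oplus$.

For $(p,\theta)\in G\rtimes\Aut(G)$, let $\varphi$ be the automorphism of $P$ with $\varphi(\alpha_g)=\alpha_{\theta g}$ and $\varphi(\rho)=\rho_p$.
We can \emph{relabel} $\cM$ by taking $\Hom_\cM(\varphi X,\varphi Y)$ as the space of morphisms from $X$ to $Y$.

For a 2-cocycle $\Omega:P\times P\to\T$ with $\Omega(\one,X)=\Omega(X,\one)=1$, we can \emph{twist} $\cM$ by taking
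$$\Omega(Y,Y')\ol{\Omega(X,X')}\,f\otimes f'$$
as the tensor product of $f:X\to Y$ and $f':X'\to Y'$.
If $\Omega(X,Y)=\mu(XY)\ol{\mu(X)\mu(Y)}$, then $f\mapsto\mu(Y)\ol{\mu(X)}f$ is an isomorphism onto the twisted form.
So the two operations give an action on $\fM$ of
$$\tilde\Gamma=H^2(P,\T)\rtimes(G\rtimes\Aut(G)).$$

\begin{lemma}\label{equivalence}
Every monoidal equivalence $\cM^\oplus\to\cM'^\oplus$ is isomorphic to one, $(\Phi,L)$, such that $\Phi$ acts on $P$ by some $\varphi\in G\rtimes\Aut(G)$ and $L_{X,Y}$ is a scalar for all $X,Y\in P$.
Thus $\cM$ is isomorphic to $\cM'$ relabeled by $\varphi$ and twisted by $L$.
\end{lemma}

\begin{proof}
There is a unique $\varphi$ for which we can find unitaries $u_X:\Phi(X)\to\varphi(X)$ for $X=\alpha_g$ and $X=\rho$.
Choose them with $u_\one=1$, and define $u_{X\rho}=(u_X\otimes u_\rho)L_{X,\rho}^*$ recursively.
After transporting $(\Phi,L)$ along $u$, we have $\Phi(X)=\varphi(X)$ and $L_{X,\rho}=1$.
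Eq.(\ref{functor}) with $Z=\rho$ now gives $L_{X,\alpha_h\rho^l}=L_{X,\alpha_h}\otimes1$.
If $X$ has length at most 1, this is a scalar, because $X\alpha_h$ is simple.
The general case follows from Eq.(\ref{functor}) by induction on the length of the first index.
\end{proof}

To compute the action on weak solutions, we express the triplet in terms of the tensor product:
\begin{gather*}
1_{\alpha_h}\otimes T_g=\ep_h(g)\,T_{g+2h}\otimes1_{\alpha_h},\qquad
(1_{\rho_g}\otimes T_g)S=\eta_g(T_g\otimes1_{\rho_g})S,\\
A_g(h,k)=(T_{g+h+k}^*\otimes1_{\alpha_h})(T_{g+h}^*\otimes1_{\rho_g})(1_{\rho_g}\otimes T_g)T_{g+k}.
\end{gather*}
Here $T_g$ is normalized as in Lemma \ref{normal}, so that $t_g=T_g^*(T_g^*\otimes1_{\rho_g})(1_{\rho_g}\otimes S)$ equals $1/\sqrt d$.
Relabeling therefore gives the triplet
\begin{equation}\label{relabel}
\big(\ep_{\theta h}(p+\theta g),\ \eta_{p+\theta g},\ A_{p+\theta g}(\theta h,\theta k)\big).
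\end{equation}
Twisting by a cocycle with $\Omega(\rho^2,X)=\Omega(X,\rho^2)=1$ fixes $\eta_g$, and multiplies $\ep_h(g)$, $t_g$ and $A_g(h,k)$ respectively by
\begin{equation}\label{twist}
\frac{\Omega(\rho_{g+2h},\alpha_h)}{\Omega(\alpha_h,\rho_g)},\qquad\Omega(\rho_g,\rho_g),\qquad
\frac{\Omega(\rho_{g+h+k},\alpha_h)\Omega(\rho_{g+h},\rho_g)}{\Omega(\rho_g,\rho_g)}.
\end{equation}

We need two families of such cocycles.
First, every class in $H^2(G,\T)$ contains a cocycle with
$$\omega(g,0)=\omega(0,g)=\omega(g,-g)=1,\qquad\omega(-g,-h)=\omega(g,h).$$
Indeed, it is standard that the class contains a bicharacter $\beta$.
We take $\omega(g,h)=\beta(g,h)r(g)r(h)/r(g+h)$, where $r(g)=r(-g)$ is a square root of $\beta(g,g)$ and $r(0)=1$.
For any such $\omega$, the formula
$$\Omega_\omega(\alpha_g\rho^k,\alpha_h\rho^l)=\omega(g,(-1)^kh)$$
extends it to a cocycle on $P$.
Since $\omega(g+h,-h)=\ol{\omega(g,h)}$, Eq.(\ref{twist}) shows that $\Omega_\omega$ acts by
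\begin{equation}\label{omega}
\begin{split}
\ep'_h(g)&=\ep_h(g)\ol{\omega(h,g)\omega(g+h,h)},\\
A'_g(h,k)&=A_g(h,k)\ol{\omega(h,g)\omega(g+k,h)}.
\end{split}
\end{equation}
Second, for a character $\chi$ of $G$, let $\Omega_\chi(\alpha_g\rho^k,\alpha_h\rho^l)$ be $\chi(h)$ for odd $k$ and 1 for even $k$.
This cocycle multiplies $t_g$ by $\chi(g)$.
We restore the normalization by passing to $\nu(g)T_g$ with $\nu(g)^2=\chi(g)$, and obtain
\begin{equation}\label{chi}
\begin{split}
\ep'_h(g)&=\ep_h(g)\frac{\chi(h)\nu(g)}{\nu(g+2h)},\\
A'_g(h,k)&=A_g(h,k)\frac{\chi(h)\nu(g)\nu(g+k)}{\nu(g+h)\nu(g+h+k)}.
\end{split}
\end{equation}

\begin{lemma}\label{kernel}
The restriction map $H^2(P,\T)\to H^2(G,\T)$ is onto.
Its kernel $K$ acts freely on $\fM$, and each $K$-orbit contains exactly one class represented by a solution.
\end{lemma}

\begin{proof}
The cocycles $\Omega_\omega$ give surjectivity.
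Consider the central extension of $P$ by $\T$ defined by a class in $K$.
We can lift $\alpha$ to a homomorphism $\tilde\alpha$, and a lift $\tilde\rho$ of $\rho$ then satisfies $\tilde\rho\tilde\alpha_h=\chi(h)\tilde\alpha_{-h}\tilde\rho$ for a character $\chi$.
The cocycle of the section $\tilde\alpha_g\tilde\rho^k$ is $\Omega_\chi$, so $K$ consists of the classes $[\Omega_\chi]$.
Multiplying $\tilde\alpha$ by a character $\psi$ multiplies $\chi$ by $\psi^2$.
Every character trivial on $G_2$ is a square, so $[\Omega_\chi]$ depends only on $\chi|_{G_2}$.

For a weak solution, $z\mapsto\ep_z(0)$ is a gauge invariant character of $G_2$.
It is trivial if and only if the gauge class contains a solution: when it is trivial, $\delta_{2h}=\ep_h(0)$ is well defined, and any extension of $\delta$ to $G$ makes $\ep_h(0)=1$.
By Eq.(\ref{chi}), twisting by $\Omega_\chi$ multiplies this character by $\chi|_{G_2}$.
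As every character of $G_2$ extends to $G$, the statement follows.
\end{proof}

We may thus identify $\fM/K$ with the set of gauge equivalence classes of solutions.
The subgroup $K$ is normal in $\tilde\Gamma$, and relabeling by $p$ fixes every $\alpha_g$, so
$$\tilde\Gamma/K=(H^2(G,\T)\times G)\rtimes\Aut(G).$$
By Eq.(\ref{cocycle}), (\ref{eta}) and (\ref{shift2}), relabeling by $p=2q$ is the gauge transformation $\delta_g=\ep_q(g)$.
Hence the action on $\fM/K$ factors through
$$\Gamma=(H^2(G,\T)\times G/2G)\rtimes\Aut(G).$$
Explicitly, $[\omega]$ acts by Eq.(\ref{omega}) and $\theta$ by Eq.(\ref{relabel}).
An element $p$ acts by Eq.(\ref{relabel}) followed by Eq.(\ref{chi}), with $\chi$ extending the character $z\mapsto\ep_z(p)$ of $G_2$.
Up to gauge transformations these are the formulas of \cite[Theorem 5.6 and Lemma 5.8]{I18}; for the comparison, note that the fractions in Eq.(\ref{chi}) are signs.

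\begin{theorem}\label{categories}
Let $G$ be a finite abelian group.
The C$^*$-generalized Haagerup categories with $G$ are classified up to equivalence by the $\Gamma$-orbits of the gauge equivalence classes of solutions of Eq.(\ref{cocycle})--(\ref{AAA}).
Those with a distinguished object $\rho$ are classified by the $H^2(G,\T)\rtimes\Aut(G)$-orbits.
\end{theorem}

\begin{proof}
By Lemma \ref{strict} and Theorem \ref{forms}, the categories in question are the $\cM^\oplus$.
By Lemma \ref{equivalence}, their equivalence classes are the $\tilde\Gamma$-orbits in $\fM$, which are the $\Gamma$-orbits in $\fM/K$.
An equivalence preserves the class of $\rho$ exactly when $p=0$, which gives the second statement.
\end{proof}

The same description recovers \cite[Theorem 5.10]{I18}.
Let $\Out(\cC)$ be the group of isomorphism classes of monoidal autoequivalences of $\cC$, modulo conjugation by invertible objects.

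\begin{cor}
If $\cC$ is given by a solution with $A_g(h,k)\neq0$ for all $g,h,k$, then $\Out(\cC)$ is isomorphic to the stabilizer in $\Gamma$ of its gauge equivalence class.
\end{cor}

\begin{proof}
Let $\cC=\cM^\oplus$.
A monoidal natural isomorphism between two functors as in Lemma \ref{equivalence} is a scalar on $\alpha_g$ and $\rho$, and hence on every object of $P$.
So $([L],\varphi)$ depends only on the isomorphism class of an autoequivalence, and we get a homomorphism onto the stabilizer of $[\cM]$ in $\tilde\Gamma$.
Since $K$ acts freely, this is isomorphic to the stabilizer of $K[\cM]$ in $\tilde\Gamma/K$.
Conjugation by $\alpha_q$ corresponds to $2q\in G$, so it remains to show that the homomorphism is injective.

An element of the kernel is represented by an automorphism of $\cM$.
By Lemma \ref{normal}, it sends $S$ to $c^2S$ and $T_g$ to $c\delta_gT_g$, where $\delta$ fixes $A$ and we may take $\delta_0=1$.
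As $A_0(h,k)\neq0$, the function $\delta$ is a character.
The character $\alpha_g\rho^k\mapsto\delta_gc^k$ of $P$ is then a monoidal natural isomorphism from the identity to this automorphism.
\end{proof}

\section{$Q$-systems}\label{Qsystems}
A $Q$-system is an object $Q$ with an isometry $e:\one\to Q$ and a morphism $\Delta:Q\to Q\otimes Q$ such that $\Delta^*\Delta$ is a scalar and
$$(e^*\otimes1)\Delta=(1\otimes e^*)\Delta=1,\qquad(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$$
(see \cite{L94}; the Frobenius relation follows from these, see \cite{LR97}).

\begin{lemma}\label{Qsystem}
In the category given by a solution, $\one\oplus\rho$ has a $Q$-system if and only if
\begin{equation}\label{Q}
A_0(h,0)=\delta_{h,0}-\frac1{d-1},\qquad h\in G.
\end{equation}
The $Q$-system is then unique up to unitary equivalence.
\end{lemma}

\begin{proof}
We may take for $e$ the inclusion of $\one$.
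The first axiom fixes all components of $\Delta$ except $aS:\one\to\rho^2$ and $bT_0:\rho\to\rho^2$, where $a,b\in\C$.
It also implies all components of the second axiom except those with target $\rho^3$, which are
$$abT_0S=ab\rho(T_0)S,\qquad aS+b^2T_0T_0=a\rho(S)+b^2\rho(T_0)T_0.$$
We compare coefficients using Eq.(\ref{RT}) and add the condition on $\Delta^*\Delta$.
The axioms become
$$ab=ab\eta_0,\quad b^2=\frac{(d-1)\eta_0}{\sqrt d}a,\quad b^2(\delta_{h,0}-A_0(h,0))=\frac a{\sqrt d},\quad1+|a|^2=2+|b|^2.$$
They force $a\neq0$ and $b\neq0$, and then $\eta_0=1$, Eq.(\ref{Q}) and $|a|=\sqrt d$.
For $z\in\T$, the unitary $1\oplus z$ changes $(a,b)$ to $(z^2a,zb)$, so we can arrange $(a,b)=(\sqrt d,\sqrt{d-1})$.
Conversely, Eq.(\ref{Q}) and (\ref{O1}) imply $\eta_0=1$, and this pair satisfies all four equations.
\end{proof}

\section{The classification of the $3^G$ subfactors}\label{final}
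We recall the general correspondence between subfactors and $Q$-systems.
Let $N\subset M$ be an irreducible subfactor of finite index and finite depth, and let $\iota={}_MM_N$.
Then $Q=\iota\ol\iota$ is a $Q$-system with $\dim\Hom(\one,Q)=1$, and it generates a C$^*$-fusion category $\cC$ of $M$--$M$ bimodules.
The standard invariant of the subfactor amounts to the pair $(\cC,Q)$ up to equivalence, and every such pair comes from a subfactor (\cite{L94}, \cite{HY00}, \cite{M03}).
We classify subfactors up to isomorphism of their standard invariants.
By Popa's theorem (\cite{P90}, \cite{P95}), this is classification up to isomorphism when the factors are hyperfinite of type II$_1$, or of type III$_1$.
We omit the symbol $\otimes$ between objects.

\begin{lemma}\label{graph}
A subfactor is $3^n$ if and only if $\cC$ is quadratic with some $(G,\tau,1)$, where $|G|=n$, and $Q\cong\one\oplus\rho$.
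\end{lemma}

\begin{proof}
Assume that the subfactor is $3^n$, and write $\one,\iota,\rho,\kappa$ for the vertices along the first leg.
Then $\iota\ol\iota\cong\one\oplus\rho$, so $\rho$ is self-conjugate, and $\rho\iota\cong\iota\oplus\kappa$, so $\rho$ is not invertible.
The dimensions form a Perron--Frobenius eigenvector, which is invariant under the symmetries of the graph.
Hence the invertible objects are exactly the $n$ end points, and they form a group $G$.
The leg starting at $g$ is $g,g\iota,g\rho,\kappa$.
Thus
$$[\rho]+[\rho]^2=[\rho\iota\ol\iota]=[\iota\ol\iota]+[\kappa\ol\iota]=[\one]+[\rho]+\sum_g[g\rho].$$
The objects $\rho g$ are the conjugates of the $g^{-1}\rho$, so they also list the non-invertible simple objects without repetition.
Hence $[g][\rho]=[\rho][g^\tau]$ for an automorphism $\tau$, and taking conjugates gives $\tau^2=\id$.

Conversely, Frobenius reciprocity gives $\dim\Hom(X\iota,Y\iota)=\dim\Hom(X,Y\oplus Y\rho)$.
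For $(X,Y)=(g,h)$, $(g\rho,h)$ and $(g\rho,h\rho)$, this equals $\delta_{g,h}$, $\delta_{g,h}$ and $\delta_{g,h}+1$.
So the $g\iota$ are simple and distinct, and $g\rho\iota\cong g\iota\oplus\kappa$ with one further simple object $\kappa$ independent of $g$.
This is the $3^n$ graph.
\end{proof}

\begin{lemma}\label{vanishing}
If a $3^G$ subfactor has $G$ abelian and $\tau=-1$, then $\cC$ is a generalized Haagerup category.
\end{lemma}

\begin{proof}
We may assume $n>1$.
Since $g\iota\oplus g\kappa\cong g\rho\iota\cong g\iota\oplus\kappa$, there are unitaries $u_g:g\kappa\to\kappa$.
Fix the phase of a unitary $v_{g,h}$ by requiring
$$u_g(1_g\otimes u_h)(v_{g,h}\otimes1_\kappa)=u_{g+h}.$$
Both sides of Eq.(\ref{V}), tensored with $1_\kappa$ and followed by $u_g(1\otimes u_h)(1\otimes1\otimes u_k)$, give $u_{g+h+k}$.
So Eq.(\ref{V}) holds.

For arbitrary unitaries $w_g$, the left-hand side of Eq.(\ref{W}) is a phase $\xi(g,h)$ times the right-hand side.
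The operators
$$\pi(g)f=(1_\rho\otimes u_{-g})(w_g\otimes1_\kappa)(1_g\otimes f)u_g^*$$
on $\Hom(\kappa,\rho\kappa)$ then satisfy $\pi(g)\pi(h)=\xi(g,h)\pi(g+h)$.
This space has dimension $n-1$, because
$$[\rho\kappa]=[\rho^2\iota]-[\rho\iota]=\sum_g[g\iota]+(n-1)[\kappa].$$
Thus $\xi$ is a 2-cocycle, and taking determinants shows that $\xi^{n-1}$ is a coboundary.
Since $n$ annihilates $H^2(G,\T)$, the cocycle $\xi$ is itself a coboundary, and we remove it by rescaling the $w_g$.
\end{proof}

\begin{theorem}\label{subfactors}
Let $G$ be a finite abelian group.
The $3^G$ subfactors with $\tau=-1$ correspond bijectively to the $H^2(G,\T)\rtimes\Aut(G)$-orbits of the gauge equivalence classes of solutions of Eq.(\ref{cocycle})--(\ref{AAA}) that satisfy Eq.(\ref{Q}).
\end{theorem}

\begin{proof}
The object $\one\oplus\rho$ generates any quadratic category.
So by Lemmas \ref{graph} and \ref{vanishing}, these subfactors correspond to the generalized Haagerup categories with a distinguished object $\rho$ and a $Q$-system on $\one\oplus\rho$.
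By Lemma \ref{Qsystem}, the $Q$-system exists exactly when Eq.(\ref{Q}) holds, and it is unique.
Now apply Theorem \ref{categories}.
\end{proof}

When $G$ is abelian of odd order, we have $2G=G$, so every solution has $\ep=1$, and $\eta_g$ and $A_g$ do not depend on $g$.
A gauge transformation between solutions is then constant and acts trivially.
As Eq.(\ref{Q}) implies $\eta=1$, and is stronger than Eq.(\ref{O1}) when $\eta=1$, the system in Theorem \ref{subfactors} becomes
\begin{equation}\label{oddsystem}
\begin{gathered}
A(h,0)=\delta_{h,0}-\frac1{d-1},\qquad A(h,k)=\ol{A(k,h)}=A(-k,h-k),\\
\sum_{h\in G}A(h-g,k)\ol{A(h-g',k)}=\delta_{g,g'}-\frac{\delta_{k,0}}d,\\
\sum_{l\in G}A(x+y,l)A(-x,l+p)A(-y,l+q)+\frac{\delta_{x,0}\delta_{y,0}}d\\
=A(p+x,q+x+y)A(q+y,p+x+y).
\end{gathered}
\end{equation}

\begin{theorem}\label{oddsubfactors}
Let $G$ be a finite group of odd order.
If a $3^G$ subfactor exists, then $G$ is abelian.
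For abelian $G$, the $3^G$ subfactors correspond bijectively to the $H^2(G,\T)\rtimes\Aut(G)$-orbits of the solutions of Eq.(\ref{oddsystem}).
\end{theorem}

\begin{proof}
By Lemma \ref{graph} and Theorem \ref{odd}, every $3^G$ subfactor has $G$ abelian and $\tau=-1$, so Theorem \ref{subfactors} applies.
\end{proof}

\end{document}
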